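\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,bbm,hyperref}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbbm{t}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ps}{P_{\rm surv}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Sharp immunisation thresholds for the\\ contact process on power-law trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a power-law Galton--Watson tree the contact process can survive at every infection rate $\lambda>0$, but it can be stopped by immunising the vertices of largest degree. Fernley and Jacob studied the necessary degree cutoff as $\lambda\to0$. For exponents $\tau\ge2.5$ they conjectured a single transition, from almost sure extinction to a survival probability comparable with that of the original tree. We prove this conjecture and compute the critical cutoff to first order. For $\tau>2.5$, $\tau\ne3$, we also find an asymptotic equivalent of the survival probability, with or without immunisation, and for every $\tau>2$ we locate the cutoff for local survival. The main tool is a recursive bound on occupation times that holds on an arbitrary tree.
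\end{abstract}

\section{Introduction}

An individual with very many contacts can keep a weak infection alive for a long time, by repeatedly passing it to its neighbours and catching it back. This suggests immunising everyone whose number of contacts exceeds some cutoff. We determine where that cutoff has to be placed, in the model proposed by Fernley and Jacob \cite{FJ}.

In the contact process on a graph, infected vertices recover at rate $1$ and infect each neighbour at rate $\lambda$. Our graph is a Galton--Watson tree, and initially only its root $o$ is infected. The process \emph{survives} if it never dies out, and \emph{survives locally} if $o$ is infected at arbitrarily large times. The offspring variable $X$ satisfies
\begin{equation}\label{tail}
\mu:=\E X\in(1,\infty],\qquad \P(X\ge k)\sim c_Xk^{2-\tau},
\end{equation}
with $c_X>0$ and $\tau>2$. Survival is then possible for every $\lambda>0$ \cite{HD1}, and the order of the annealed survival probability $\Ps(\lambda)$ as $\lambda\to0$ follows from the work of Mountford, Valesin and Yao \cite{MVY}; see \cite[Section 1]{FJ}.

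Given a truncation threshold $\T=\T(\lambda)$, replace $X$ by
\[
D:=X\1_{X\le\T}.
\]
Let $\cT$ be the resulting tree and $\Ps^\T(\lambda)$ the annealed survival probability on it. This probability is nondecreasing in $\T$, and $\T=\infty$ gives back $\Ps$. Throughout, $L:=\log(1/\lambda)$ and limits are taken as $\lambda\to0$.

For $\tau<2.5$, the main theorem of \cite{FJ} gives a sharp transition at an explicit multiple of $\lambda^{-1/(3-\tau)}$. For $\tau\ge2.5$ it identifies the scale
\[
h=h(\lambda):=\begin{cases}\lambda^{-2},&\tau=2.5,\\ \lambda^{-2}L,&2.5<\tau\le3,\\ \lambda^{-2}L^2,&\tau>3.\end{cases}
\]
When $\T/h$ is large enough, $\Ps^\T$ has order $h^{2-\tau}$, as $\Ps$ does. When $\T/h$ is small enough, $\Ps^\T$ is shown to be zero for $\tau=2.5$, at most $\exp(-\lambda^{-2+\delta})$ for $2.5<\tau\le3$, and $O(\lambda^C)$ for $\tau>3$. Two questions are left open in \cite[Remark 1.3]{FJ}: whether the process actually dies out in the last two cases, and whether a single critical constant separates the two regimes. Our main result answers both.

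\begin{theorem}\label{main}
Let $\tau\ge2.5$ and define $\rho_c$ as follows.
\begin{enumerate}
\item If $\tau=2.5$, then $\rho_c$ is the solution of $\displaystyle\frac{c_X}{2}\int_0^{\rho_c}\frac{e^a-1}{a^{3/2}}\dd a=1$.
\item If $2.5<\tau\le3$, then $\rho_c=2\tau-5$.
\item If $\tau>3$, then $\rho_c=2(\tau-3)/\log\mu$.
\end{enumerate}
For any $0<\rho_1<\rho_c<\rho_2$ and all small $\lambda$,
\[
\Ps^\T(\lambda)=\begin{cases}0,&\T\le\rho_1h,\\ \Theta(h^{2-\tau}),&\T\ge\rho_2h.\end{cases}
\]
\end{theorem}

Apart from two boundary exponents, the order of magnitude can be replaced by an equivalent. To first order, the infection survives exactly when the root has more than $\rho_ch$ children.

\begin{theorem}\label{exact}
Let $\tau>2.5$, $\tau\ne3$, and suppose $\T/h\to\rho\in(\rho_c,\infty]$. Then
\[
\Ps^\T(\lambda)\sim c_X\big(\rho_c^{2-\tau}-\rho^{2-\tau}\big)h^{2-\tau}.
\]
In particular $\Ps(\lambda)\sim c_X(\rho_ch)^{2-\tau}$, and $\Ps^\T/\Ps\to1-(\rho_c/\rho)^{\tau-2}$.
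\end{theorem}

We also locate the transition to local survival, anticipated in \cite[Remark 1.4]{FJ}.

\begin{theorem}\label{local}
Put $\T_{\rm loc}=(\tau-2)\lambda^{-2}L$ if $2<\tau\le3$, and $\T_{\rm loc}=\rho_ch$ if $\tau>3$. For every $\eps\in(0,1)$ and all small $\lambda$, local survival has probability zero if $\T\le(1-\eps)\T_{\rm loc}$, and positive probability if $\T\ge(1+\eps)\T_{\rm loc}$.
\end{theorem}

\begin{remark}
Let $\lambda_1(\T)$ and $\lambda_2(\T)$ be the critical infection rates for survival and local survival at a fixed truncation level. Inverting the theorems gives, as $\T\to\infty$,
\[
\lambda_1\sim\sqrt{\frac{(2\tau-5)\log\T}{2\T}}\quad(2.5<\tau\le3),\qquad
\lambda_2\sim\sqrt{\frac{(\tau-2)\log\T}{2\T}}\quad(2<\tau\le3),
\]
\[
\lambda_1\sim\lambda_2\sim\sqrt{\frac{\tau-3}{2\log\mu}}\;\frac{\log\T}{\sqrt\T}\quad(\tau>3).
\]
Nam, Nguyen and Sly \cite{NNS} proved that $\lambda_1$ is asymptotic to the inverse mean for concentrated offspring laws of large mean. They mention truncated heavy tails as a case where this fails.
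\end{remark}

\begin{remark}
For $\tau>3$, Castellano and Pastor-Satorras \cite{CPS} gave a non-rigorous scaling theory for the finite-size threshold of scale-free networks, based on the cumulative merging percolation of M\'enard and Singh \cite{MS}. It contains an undetermined parameter $a$. With $a=1$, their equation (23) agrees with Theorem~\ref{main}(iii).
\end{remark}

\begin{remark}
We do not find the constant in the survival probability for $\tau\le2.5$ or $\tau=3$. Nor do we treat the critical window $\T\sim\rho_ch$ or the finite configuration model.
\end{remark}

\subsubsection*{Truncation and immunisation}

The three theorems remain true if vertices with more than $\T$ children are deleted, rather than turned into leaves. Upper bounds transfer by inclusion. For lower bounds, note that once the root is retained, its component is a Galton--Watson tree. Its offspring law is that of $X$ given $X\le\T$, thinned with retention probability $\P(X\le\T)\to1$. Our survival proofs use only three properties of $D$: it is at most $\T$, it converges in law to $X$, and
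\begin{equation}\label{Dtail}
\P(D\ge x\T)\sim c_X(x^{2-\tau}-1)\T^{2-\tau}\qquad\text{for each }x\in(0,1).
\end{equation}
The thinned law has the same three properties.

\subsubsection*{Earlier methods}

The difficulty in proving extinction is that $\cT$ contains arbitrarily large clusters of vertices of nearly maximal degree. Bhamidi, Nam, Nguyen and Sly \cite{BNNS} control arbitrary trees by forbidding a vertex to recover until its descendants have done so; see also \cite{NNS}, and \cite{KSV}, where this is called a reinforced process. Their product recursion assigns a lifetime $e^{\lambda k}$ to a star with $k$ leaves. The true lifetime is $e^{(1+o(1))\lambda^2k}$ in our range, as Huang and Durrett \cite{HD2} showed in finding the local survival threshold of unbalanced periodic trees.

The other available tool is to dominate parts of the infection by independent copies, as in \cite{HD2} and in the contact process--branching random walk of \cite{FJ}. Returns through the branches then form a Poisson process, a picture that Fernley \cite{F} develops for regular and periodic trees of large degree. Independent copies give the right exponent on a star, but they greatly overestimate the effect of a long-lived cluster. Our Proposition~\ref{green} combines the two comparisons and chooses the better one at each vertex.

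\subsubsection*{Organisation of the paper}

Section~\ref{overview} explains the constants and gives a survival criterion. Section~\ref{upper} proves the recursive upper bound. Sections~\ref{small}, \ref{moderate} and \ref{large} prove Theorems~\ref{main} and~\ref{exact} for $\tau=2.5$, $\tau\in(2.5,3]$ and $\tau>3$ respectively, each treating first large and then small thresholds. Section~\ref{secloc} deduces Theorem~\ref{local}. The estimates on stars are in Appendix~\ref{stars}. In all proofs $\lambda$ is assumed small enough.

\section{Overview}\label{overview}

\subsection{Where the constants come from}

This subsection is heuristic. A vertex with $a\lambda^{-2}$ children is infected for a mean total time close to
\[
f(a):=\frac{e^a-1}{a}=\int_0^1e^{as}\dd s,
\]
and in that time it infects a given vertex at distance $d$ with probability about $\min(1,f(a)\lambda^d)$.
\begin{enumerate}
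\item For $\tau=2.5$ the reproduction number is $\lambda\E[Df(\lambda^2D)]$, whose limit is the integral in Theorem~\ref{main}(i).
\item For $2.5<\tau<3$ and $\T=\rho h$ with $\rho<1$, a vertex of nearly maximal degree has about $\lambda^{2\tau-6}$ children of the same kind, and infects each with probability about $\lambda^{1-\rho}$. Survival thus requires $\rho>2\tau-5$. Local survival needs a return journey too, and requires $\rho>\tau-2$. For $\tau=3$ there are only $O(1)$ such children. However, as soon as $\rho>1$, adjacent stars reinfect one another and together reach further.
\item For $\tau>3$ and $\T=\rho h$, such a vertex infects everything within distance $\rho L$. That ball contains about $\lambda^{2\tau-6}\mu^{\rho L}$ vertices of the same kind, which is large when $\rho\log\mu>2\tau-6$.
\end{enumerate}

\subsection{Occupation times}

We use the graphical construction, additivity and self-duality of the contact process \cite[Part I]{Lig}. In a rooted tree, let $\ch(v)$ be the set of children of $v$, let $D_v=|\ch(v)|$, and let $\cT_v$ consist of $v$ and its descendants. For $u\in\cT_v$, define $G_v(u)$ as the expected total time that $u$ is infected, for the process on $\cT_v$ started from $v$. By duality, it is also the expected time that $v$ is infected when that process starts from $u$.

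The quantity $G_v(u)$ equals the expected number of recoveries of $u$. It therefore bounds the probability of ever infecting $u$, and $G_o(o)<\infty$ excludes local survival. If $x\in\cT_v$, $w\in\ch(x)$ and $u\in\cT_w$, an infection path from $v$ to $u$ stays in $\cT_w$ after its last arrow from $x$ to $w$. A union bound over this arrow gives
\begin{equation}\label{lastexit}
G_v(u)\le\lambda\,G_v(x)\,G_w(u).
\end{equation}

\subsection{Relaying the infection between hubs}

For $\tau>2.5$, and for local survival, our lower bounds come from one criterion. It is a version of the out-and-back argument of \cite{Pem,SS,HD2}.

Take integers $k>m\ge1$ and $d\ge1$ and a time $t>0$, all depending on $\lambda$. A \emph{hub} is a vertex $v$ with $D_v\ge k$, possibly subject to a further condition on the subtrees of its first $k-m$ children. These subtrees together with $v$ form its \emph{core}, and its next $m$ children are called \emph{free}. Let $\pi$ be the probability that generation $d-1$ of $\cT$ contains a hub, and put
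\[
p:=1-\exp\big(-t(\lambda/15)^d\big).
\]

\begin{lemma}\label{relay}
Suppose that, for every hub $v$, the process on its core started from $v$ infects $v$ for a total time at least $t+1$ with probability at least $1-\eta$, where $\eta\to0$.
\begin{enumerate}
\item If $m\pi p\to\infty$, the survival probability given that $o$ is a hub tends to $1$.
\item If $m\pi p^2\to\infty$, local survival has positive probability for small $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a path $x_0,\dots,x_d$. Suppose $x_0$ is infected on a set $I$ of times of measure at least $t$, independent of the marks on the edges and interior vertices of the path. We claim that $x_d$ is then infected with probability at least $p$.

Let $E_n$ be the event that there is an arrow $x_0\to x_1$ in $I_n=I\cap[n,n+1)$, and that for $1\le j<d$ there is no recovery at $x_j$ in $[n+j-1,n+j+1)$ and an arrow $x_j\to x_{j+1}$ in $[n+j,n+j+1)$. On $E_n$ the infection reaches $x_d$, and
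\[
\P(E_n\mid I)\ge\tfrac12\lambda|I_n|\big(\tfrac12e^{-2}\lambda\big)^{d-1}.
\]
The events with $n$ of a given parity are independent, and for one parity $\sum|I_n|\ge t/2$. The claim follows.

Now condition on $o$ being a hub. With probability at least $1-\eta$, its core process infects it for a total time at least $t$ after time $1$. Below each free child, independently with probability $\pi$, there is a hub at distance $d$ from $o$. Select the first in lexicographic order. Its subtree has the law of $\cT$ conditioned on the root being a hub, and it is reached with probability at least $p$. When it is first reached, start a new process in its subtree. Given the core process of $o$, different free children use independent marks.

Let $s_n$ be the conditional probability of reaching generation $nd$. Then $s_0=1$ and
\[
s_{n+1}\ge(1-\eta)\big(1-(1-\pi ps_n)^m\big).
\]
If $m\pi p\to\infty$, induction gives $s_n\ge1/2$ for all $n$, and then $s_n\ge(1-\eta)(1-e^{-m\pi p/2})$. This proves (i).

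Let $q_n$ be the conditional probability that $o$ is infected at some time at least $n$. A selected hub, once reached, is infected at least $n$ time units later by the process in its own subtree with probability $q_n$. By the strong Markov property at the first such time, and the claim for the reversed path, it then reinfects $o$ with probability at least $(1-\eta)p$. Hence $q_0=1$ and
\[
q_{n+1}\ge(1-\eta)\big(1-(1-(1-\eta)\pi p^2q_n)^m\big).
\]
If $m\pi p^2\to\infty$, induction gives $q_n\ge1/2$ for all $n$, proving (ii).
\end{proof}

In the applications $\T=\rho h$, we fix $0<\sigma<\sigma'<\rho$, and
\begin{equation}\label{hubs}
k=\lceil\sigma'h\rceil,\qquad m=\lfloor(\sigma'-\sigma)h/2\rfloor,\qquad
\alpha:=\P(D\ge k)\sim c_X\big(\sigma'^{\,2-\tau}-\rho^{2-\tau}\big)h^{2-\tau}.
\end{equation}
Note that $k-2m\ge\sigma h$.

\section{General upper bounds on the survival probability}\label{upper}

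\subsection{A recursion on arbitrary trees}

For $y\ge0$ let
\[
b(y):=\min\{e^y,\,1+\sqrt y\}.
\]
This function is increasing, equals $e^y$ on $[0,1/4]$ and equals $1+\sqrt y$ on $[1,\infty)$. Consequently $b$ and $b^2$ are Lipschitz, and $y/b(y)^2\le\min(y,1)\le b(y)-1$.

On a finite rooted tree, we define numbers $y_v$ starting from the leaves. For $u\in\cT_v$, let $v=x_0,\dots,x_n=u$ be the path from $v$ to $u$, and set
\[
Z_v:=\prod_{w\in\ch(v)}b(y_w),\qquad Q_j:=\prod_{w\in\ch(x_j)\setminus\{x_{j+1}\}}b(y_w),
\]
\[
M_v(u):=Z_u\prod_{j<n}\lambda Q_j,\qquad y_v:=\lambda^2\sum_{u\in\cT_v}M_v(u)^2.
\]
Splitting the last sum according to the first step of the path gives
\begin{equation}\label{rec}
y_v=\lambda^2\Big(Z_v^2+\sum_{w\in\ch(v)}y_w\prod_{w'\in\ch(v)\setminus\{w\}}b(y_{w'})^2\Big).
\end{equation}
The bracket equals $Z_v^2\big(1+\sum_wy_w/b(y_w)^2\big)$, so
\begin{equation}\label{crude}
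\lambda^2\le\lambda^2Z_v^2\le y_v\le\lambda^2Z_v^2\min\{1+D_v,\,Z_v\}.
\end{equation}
All these quantities increase with the tree. On an infinite locally finite tree we define them, with values in $[0,\infty]$, as limits over the trees cut at finite depth. The formulas above persist by monotone convergence.

\begin{proposition}\label{green}
On any locally finite rooted tree and for any $\lambda>0$, we have $G_v(u)\le M_v(u)$ for all $v$ and all $u\in\cT_v$.
\end{proposition}

\begin{proof}
By monotone convergence we may assume that $\cT_v$ is finite. By induction on its size we may assume that
\begin{equation}\label{IH}
\lambda^2\sum_{z\in\cT_w}G_w(z)^2\le y_w\qquad\text{for all }w\in\cT_v\setminus\{v\}.
\end{equation}
Fix $u$. Let $A$ be the smallest set that contains the path from $v$ to $u$, and contains every child $c$ of one of its vertices for which $b(y_c)<e^{y_c}$. Call $w$ a \emph{boundary child} if $w\notin A$ and its parent is in $A$. Thus $b(y_w)=e^{y_w}$ for boundary children, while $b(y_c)=1+\sqrt{y_c}$ for $c\in A$ off the path.

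\emph{Step 1: independent copies outside $A$.} To each arrow from a vertex $x\in A$ to a boundary child $w$, attach an independent contact process on $\cT_w$. It starts from $w$ at the time of the arrow, and has its own rate-$\lambda$ arrows from $w$ back to $x$. Define a process $\zeta$ on $A$, started from $v$, as follows. It uses the usual marks within $A$. A copy is launched if $x\in\zeta$ at its starting time. A launched copy infects $x$ at each of its return arrows at which it occupies $w$.

The union of $\zeta$ and the launched copies dominates the contact process. Indeed, drive each infected vertex of the contact process by the marks of $\zeta$ if it lies in $A$, and otherwise by the marks of the oldest launched copy occupying it. This gives the correct rates and preserves the inclusion.

Let $\ell_w$ be the time from the start of a copy $(\eta_t)$ on $\cT_w$ to the last return arrow at which it occupies $w$, with $\ell_w=0$ if there is none. By the Markov property, additivity and duality,
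\[
\P(\ell_w>t)\le\sum_{z\in\cT_w}\P(z\in\eta_t)\,\lambda G_w(z).
\]
Integrating over $t$ and using \eqref{IH},
\begin{equation}\label{ell}
\lambda\E\ell_w\le y_w.
\end{equation}

\emph{Step 2: delayed recoveries inside $A$.} We define a set of \emph{active} vertices in $A$, initially $\{v\}$.
\begin{itemize}
\item An arrow from an active vertex to a child in $A$ activates that child.
\item An arrow at time $s$ from an active vertex $x$ to a boundary child $w$ \emph{holds} $x$ during $[s,s+\ell_w]$, where $\ell_w$ belongs to the attached copy.
\item An active vertex is \emph{idle} if it is not held and has no active child. It becomes inactive at the first recovery mark at which it is idle.
\end{itemize}
Every ancestor in $A$ of an active vertex is active. Moreover, $\zeta$ is always contained in the active set. To see this, note that a vertex can only become inactive at a recovery mark. An infection from the parent activates it, and an infection from a child in $A$ or from a launched copy arrives while it is already active.

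Let $z_x$ be the mean length of an active period of $x$. For $x$ on the path, let $m_x$ be the mean time that $u$ is active during one such period. We have shown that $G_v(u)\le m_v$.

\emph{Step 3: a renewal computation.} Put $\Lambda_x=\sum_w\lambda\E\ell_w$, summed over the boundary children of $x$. We claim that
\begin{equation}\label{renewal}
z_x=e^{\Lambda_x}\prod_{c\in\ch(x)\cap A}(1+\lambda z_c),\qquad
m_{x_j}=z_{x_j}\,\frac{\lambda m_{x_{j+1}}}{1+\lambda z_{x_{j+1}}},\qquad m_u=z_u.
\end{equation}
Work upwards from the leaves of $A$, and keep $x$ active forever. Its children $c\in A$ then evolve independently, alternating between inactive periods of law $\operatorname{Exp}(\lambda)$ and active periods of finite mean $z_c$. Independently, the holding intervals of $x$ start at the points of a Poisson process and have independent lengths. Hence the probability that $x$ is idle at time $t$ converges to
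\[
\phi=e^{-\Lambda_x}\prod_c(1+\lambda z_c)^{-1}.
\]
Recovery marks at which $x$ is idle therefore occur at asymptotic rate $\phi$. At such a mark no descendant is active and no holding interval remains, so the system regenerates. The gaps between these marks are distributed as an active period of $x$, and the elementary renewal theorem gives $z_x=1/\phi$.

For $x=x_j$, compute the long-run fraction of time that $u$ is active by the renewal--reward theorem. The cycles of $x_j$ give $m_{x_j}/z_{x_j}$, and those of $x_{j+1}$ give $m_{x_{j+1}}/(\lambda^{-1}+z_{x_{j+1}})$. This proves \eqref{renewal}.

Finally, \eqref{ell} and \eqref{renewal} show, again upwards from the leaves, that every $c\in A$ off the path has $z_c\le Z_c$. Indeed, this bound and \eqref{crude} give $1+\lambda z_c\le1+\sqrt{y_c}=b(y_c)$, which is what is needed at its parent. In the same way $m_u\le Z_u$. In the middle identity of \eqref{renewal} the factor belonging to $x_{j+1}$ cancels, leaving $m_{x_j}\le\lambda Q_j\,m_{x_{j+1}}$. Hence $m_v\le M_v(u)$.
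\end{proof}

\subsection{Consequences for Galton--Watson trees}

Return to $\cT$, with $\T<\infty$, and write $y=y_o$. For $\theta>0$ put
\[
\beta_\theta:=\E\big[b(y)^\theta\big],\qquad r_\theta:=\lambda^\theta\,\E\big[D\beta_\theta^{D-1}\big].
\]
Along a path from the root, $Q_j$ depends only on $D_{x_j}$ and on the subtrees of the other $D_{x_j}-1$ children of $x_j$. If $\Psi_j$ is a fixed nonnegative symmetric function of these data and $F\ge0$, the branching property gives
\begin{equation}\label{spine}
\E\sum_{|u|=n}F(\cT_u)\prod_{j<n}\Psi_j=\E[D\Psi]^n\,\E F(\cT).
\end{equation}
Here $\Psi$, and similarly $Q$, is evaluated on $D$ and $D-1$ independent copies of $\cT$.

\begin{corollary}\label{criterion}
Suppose that $\beta_\theta<\infty$ and $r_\theta<1$ for some $\theta\in(0,1]$. Then $\Ps^\T=0$. Moreover, for every $\T'\in[\T,\infty]$,
\[
\Ps^{\T'}\le\P(\T<X\le\T')\sum_{n\ge0}S_n,\qquad
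S_n:=\E\sum_{|u|=n}\min\Big\{1,\prod_{j<n}\lambda Q_j\Big\}\le r_\theta^n,
\]
where $S_n$ is computed on the tree truncated at $\T$.
\end{corollary}

\begin{proof}
A surviving process almost surely reaches every generation. Since $\min(1,x)\le x^\theta$, Proposition~\ref{green} and \eqref{spine} bound the probability of reaching generation $n$ by $r_\theta^n\,\E[\beta_\theta^D]$, which tends to $0$. The bound on $S_n$ follows in the same way.

Construct both truncations from the same offspring numbers $X_u$ and the same marks. The two processes agree until they infect a vertex with $\T<X_u\le\T'$. Survival at level $\T'$ thus requires the process at level $\T$ to infect such a vertex. At level $\T$ this vertex is a leaf, so $M_o(u)=\prod_{j<n}\lambda Q_j$, which does not depend on $X_u$. A union bound concludes.
\end{proof}

\begin{lemma}\label{second}
Let $2<\tau\le3$ and $\T\le\rho\lambda^{-2}L$ with $\rho<\tau-2$. Then $\E y=(1+o(1))\lambda^2$, and $\beta_j\le\exp((j+o(1))\lambda^2)$ for $j=1,2$.
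\end{lemma}

\begin{proof}
By \eqref{tail}, $\E D\le\lambda^{2\tau-6+o(1)}$. Hence, for $s>0$,
\begin{equation}\label{expmom}
\E\big[De^{s\lambda^2D}\big]\le\lambda^{2\tau-6-s\rho+o(1)}.
\end{equation}
Let $y^{(n)}$ be the value of $y$ on the tree cut at depth $n$, so that $y^{(0)}=\lambda^2$. Suppose $\E y^{(n)}\le(1+\eps)\lambda^2$, where $\eps\in(0,1)$. Since $y^{(n)}\ge\lambda^2$ and $b^2$ is Lipschitz,
\[
\E\, b(y^{(n)})^2\le e^{2\lambda^2}+C\eps\lambda^2\le e^{s\lambda^2},\qquad s:=2+C\eps,
\]
with $C$ absolute. Take $\eps$ so small that $s\rho<2\tau-4$. By \eqref{rec} and \eqref{expmom},
\[
\lambda^{-2}\E y^{(n+1)}\le\E e^{s\lambda^2D}+2\lambda^2\E\big[De^{s\lambda^2D}\big]\le1+(s+2)\lambda^2\E\big[De^{s\lambda^2D}\big]\le1+\eps
\]
for $\lambda$ small, uniformly in $n$. Thus $\E y\le(1+\eps)\lambda^2$, with $\eps$ arbitrarily small. The bounds on $\beta_j$ follow from the Lipschitz property.
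\end{proof}

\section{\texorpdfstring{Power-law exponent $\tau=2.5$}{Power-law exponent 2.5}}\label{small}

By monotonicity we may take $\T=\rho\lambda^{-2}$. By \eqref{tail}, the measures $\lambda^{-1}\P(\lambda^2X\in\mathrm da)$ converge vaguely on $(0,\infty)$ to $\frac12c_Xa^{-3/2}\dd a$, and $\lambda\E[X;X\le\delta\lambda^{-2}]=O(\sqrt\delta)$. Therefore
\begin{equation}\label{R}
\lambda\E\big[Df(\lambda^2D)\big]\longrightarrow R(\rho):=\frac{c_X}2\int_0^\rho\frac{e^a-1}{a^{3/2}}\dd a.
\end{equation}
Theorem~\ref{main}(i) consists of the next two propositions.

\subsection{Supercritical truncation threshold}

\begin{proposition}
If $R(\rho)>1$, then $\Ps^\T=\Theta(\lambda)$, uniformly over $\T\ge\rho\lambda^{-2}$.
\end{proposition}

\begin{proof}
For the lower bound take $\T=\rho\lambda^{-2}$. Call a vertex big if it has at least $\delta\lambda^{-2}$ children. This has probability $\alpha=\Theta(\lambda)$, and we fix $\delta$ so small that $R(\rho)-R(\delta)>1$.

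Consider an infected big vertex with $D$ children, of which $B$ are big. Run the process on the star formed by this vertex and its other $D-B$ children, and let $T$ be the total time the centre is infected. Given $T$, each big child receives an infection independently with probability $1-e^{-\lambda T}$. Repeating the procedure from these children yields a Galton--Watson process of infected big vertices, with offspring $Y\sim\operatorname{Bin}(B,1-e^{-\lambda T})$.

Since $B\sim\operatorname{Bin}(D,\alpha)$, we have $\E B^2=O(\lambda^{-2})$. Lemma~\ref{starmean} gives
\[
\E\big[1-e^{-\lambda T}\mid D,B\big]=\lambda f(\lambda^2D)+O(\lambda^2+\lambda^3B).
\]
Hence
\[
\E Y=\lambda\E\big[Df(\lambda^2D);\,D\ge\delta\lambda^{-2}\big]+O(\lambda)\longrightarrow R(\rho)-R(\delta)>1,
\]
and $\E Y^2\le\E Y+\lambda^2\E[B^2T^2]=O(1)$. A Galton--Watson process with offspring mean $\bar m>1$ and variance $s^2$ survives with probability at least $\bar m(\bar m-1)/(s^2+\bar m(\bar m-1))$ \cite[Lemma 4.3]{FJ}. So a big root gives survival with probability bounded below, and $\Ps^\T=\Omega(\lambda)$.

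For the upper bound, truncate at $\rho'\lambda^{-2}$ with $\rho'$ small. Lemma~\ref{second} gives $r_1\le e^{2\rho'}\lambda\E D\le1/2$, and Corollary~\ref{criterion} gives $\Ps\le2\P(X>\rho'\lambda^{-2})=O(\lambda)$.
\end{proof}

\subsection{Subcritical truncation threshold}

Used directly, Corollary~\ref{criterion} would give $e^a$ in place of $f(a)$. We therefore compare most vertices with a star, and keep Proposition~\ref{green} for the exceptional stretches of a path.

\begin{proposition}
If $R(\rho)<1$ and $\T=\rho\lambda^{-2}$, then $\Ps^\T=0$ for small $\lambda$.
\end{proposition}

\begin{proof}
Fix a small $\delta\in(0,1/6)$. Constants $C$ do not depend on $\delta$ or $\lambda$. By Lemma~\ref{second}, all the $y_v$ are almost surely finite. Put $\Delta_v=\sum_{w\in\ch(v)}(y_w-\lambda^2)$, and call $v$ \emph{regular} if $\Delta_v\le2\delta$. A regular vertex has $Z_v\le e^{\rho+1}$, so $b(y_v)\le2$ by \eqref{crude}.

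\emph{Step 1: regular vertices.} Let $I$ be the expected time that $v$ is infected for the process on the star $\{v\}\cup\ch(v)$ started from $v$. By \eqref{lastexit}, each leaf of this star is infected for expected time at most $\lambda I$. An infection path from $v$ to $v$ either stays in the star, or first leaves it by an arrow from some $w\in\ch(v)$ to some $z\in\ch(w)$. By duality and \eqref{lastexit},
\[
G_v(v)\le I+\sum_{w,z}\lambda I\cdot\lambda\cdot G_v(z)\le I+I\,G_v(v)\,\lambda^3\sum_{w,z}G_w(z).
\]
Since $M_w(z)\ge\lambda$ and $M_w(w)\ge1$, we have $\lambda^3\sum_zG_w(z)\le\lambda^2\sum_zM_w(z)^2\le y_w-\lambda^2$. Thus $G_v(v)\le I+I\Delta_vG_v(v)$, where $G_v(v)\le Z_v<\infty$. Lemma~\ref{starmean} now gives
\begin{equation}\label{regular}
G_v(v)\le(1+C\delta)f(\lambda^2D_v)\qquad\text{for regular }v.
\end{equation}

\emph{Step 2: cutting a path.} Consider a path $o=x_0,\dots,x_n=u$. Make each regular $x_j$ with $j<n$ a block by itself, and group the remaining vertices into maximal runs. Apply \eqref{lastexit} between consecutive blocks, \eqref{regular} to the regular blocks, and Proposition~\ref{green} to the runs. A run ending at $x_j$ with $j<n$ is followed by a regular vertex, so $Z_{x_j}\le2Q_j$. We obtain
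\[
G_o(u)\le Z_u\prod_{j<n}\lambda g_j,\qquad
g_j=\begin{cases}(1+C\delta)f(\lambda^2D_{x_j}),&x_j\text{ regular},\\2Q_j,&\text{otherwise}.\end{cases}
\]
Let $E_j$ be the sum of $y_w-\lambda^2$ over the children $w\ne x_{j+1}$ of $x_j$, and let $N$ count the $j<n$ with $y_{x_{j+1}}>\delta$. If $x_j$ is not regular and $E_j\le\delta$, then $j$ is counted by $N$, and $2Q_j\le K:=2e^{\rho+1}$. As $f\ge1$,
\begin{equation}\label{pathbound}
G_o(u)\le K^NZ_u\prod_{j<n}\lambda\Big[(1+C\delta)f(\lambda^2D_{x_j})+2Q_j\1_{E_j>\delta}\Big].
\end{equation}

\emph{Step 3: bounding $N$.} Write $y'=y_{x_{j+1}}$. From \eqref{rec} and $1+y/b(y)^2\le b(y)$,
\[
y_{x_j}\le\lambda^2Q_j^3\big(b(y')^2+y'\big)\le\lambda^2Q_j^3(1+Cy').
\]
So $\Phi_j:=1+y_{x_j}/\lambda$ satisfies
\[
\frac{\Phi_j}{\Phi_{j+1}}\le Q_j^3\,\frac{1+\lambda+C\lambda y'}{1+y'/\lambda}.
\]
The last fraction is always at most $1+\lambda$, and it is at most $\sqrt\lambda$ when $y'>\delta$. Since $\Phi_0\ge1$ and $\Phi_n\le2Z_u^3$, it follows that $\lambda^{-N/2}\le2Z_u^3\prod_{j<n}(1+\lambda)Q_j^3$. For small $\lambda$ we have $K\le\lambda^{-\delta/2}$. Inserting this in \eqref{pathbound},
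\[
G_o(u)\le2Z_u^2\prod_{j<n}\lambda\Psi_j,\qquad
\Psi_j:=(1+\lambda)Q_j^{3\delta}\Big[(1+C\delta)f(\lambda^2D_{x_j})+2Q_j\1_{E_j>\delta}\Big].
\]

\emph{Step 4: expectation.} We can now use \eqref{spine}. Lemma~\ref{second} gives $\E Z_o^2\le e^{3\rho}$ and, uniformly in $D_{x_j}$,
\[
\E[Q_j^2\mid D_{x_j}]\le e^{3\rho},\qquad \P(E_j>\delta\mid D_{x_j})\le\delta^{-1}\T\,(\E y-\lambda^2)=o(1).
\]
By H\"older's inequality, $\E[Q_j^{3\delta}\mid D_{x_j}]\le e^{5\rho\delta}$ and $\E[Q_j^{3/2}\1_{E_j>\delta}\mid D_{x_j}]=o(1)$. Together with $\lambda\E D=O(1)$ and \eqref{R}, this yields
\[
\limsup_{\lambda\to0}\lambda\E[D\Psi]\le e^{5\rho\delta}(1+C\delta)R(\rho),
\]
which is less than $1$ for small $\delta$. Hence $\E\sum_{|u|=n}G_o(u)\to0$ as $n\to\infty$, and the process dies out.
\end{proof}

\section{\texorpdfstring{Power-law exponent $\tau\in(2.5,3]$}{Power-law exponent in (2.5,3]}}\label{moderate}

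In this section $h=\lambda^{-2}L$ and $\rho_c=2\tau-5$.

\subsection{Large truncation threshold}\label{modlarge}

Let $\T=\rho h$ with $\rho_c<\rho<\infty$, and use the parameters \eqref{hubs}.

Suppose first that $\tau<3$. Choose $\rho_c<\sigma<\sigma'<\min(\rho,1)$, and $\gamma<1$ with $\gamma\sigma>\rho_c$. Let the hubs be all vertices with at least $k$ children. By Lemma~\ref{starlong}, the hypothesis of Lemma~\ref{relay} holds with $t=\lambda^{-\gamma\sigma}-1$. Taking $d=1$, we have $\pi=\alpha$ and
\begin{equation}\label{mpi}
m\pi=\lambda^{2\tau-6+o(1)},\qquad p=\Theta(\lambda^{1-\gamma\sigma}).
\end{equation}
Thus $m\pi p\to\infty$, and $\Ps^\T\ge(1-o(1))\alpha$. Letting $\sigma'\downarrow\rho_c$ gives
\begin{equation}\label{lower}
\liminf_{\lambda\to0}h^{\tau-2}\Ps^\T\ge c_X\big(\rho_c^{2-\tau}-\rho^{2-\tau}\big).
\end{equation}
By monotonicity, \eqref{lower} extends to any $\T$ with $\T/h\to\rho\in(\rho_c,\infty]$.

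Now let $\tau=3$. Choose $1<\sigma<\sigma'<\rho$, and take $n=n(\sigma)$ from Lemma~\ref{cooperate}. Declare $v$ a hub if $D_v\ge k$ and, among its children numbered $k-2m+1,\dots,k-m$, at least $n-1$ have $k$ or more children. Since $m\alpha$ has a positive limit, a vertex is a hub with probability $\alpha'=\Theta(\alpha)=\Theta(1/h)$.

Each core contains $n$ disjoint stars with at least $\sigma h$ leaves each, whose centres form a connected set. By Lemma~\ref{cooperate} we may take $t=\lambda^{-3}-1$. With $d=2$ we then have $p\to1$. Moreover $\pi=\E[1-(1-\alpha')^D]$, so $\liminf\pi/\alpha'\ge\E[X\wedge K]$ for every $K$. As $\E X=\infty$, we get $m\pi\to\infty$. Lemma~\ref{relay} gives $\Ps^\T=\Omega(1/h)$.

\subsection{Small truncation threshold}

Let $\T=\rho_1h$ with $\rho_1<2\tau-5$. Then $\rho_1<\tau-2$, so Lemma~\ref{second} applies. Together with \eqref{expmom} it gives
\[
r_1\le\lambda^{2\tau-5-\rho_1+o(1)}\longrightarrow0.
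\]
By Corollary~\ref{criterion}, $\Ps^\T=0$, and for all $\T'\ge\T$,
\begin{equation}\label{upperexact}
\Ps^{\T'}\le(1+o(1))\,\P(\rho_1h<X\le\T').
\end{equation}
This completes the proof of Theorem~\ref{main}(ii). Letting $\rho_1\uparrow\rho_c$ in \eqref{upperexact} and comparing with \eqref{lower} proves Theorem~\ref{exact} for $\tau<3$.

\section{\texorpdfstring{Power-law exponent $\tau>3$}{Power-law exponent above 3}}\label{large}

In this section $h=\lambda^{-2}L^2$, $\mu<\infty$ and $\rho_c=(2\tau-6)/\log\mu$.

\subsection{Large truncation threshold}\label{largelarge}

Let $\T=\rho h$ with $\rho_c<\sigma<\sigma'<\rho<\infty$, use \eqref{hubs}, and let the hubs be all vertices with at least $k$ children. Choose $\gamma<1$, an integer $K$ and $\mu'<\E[X\wedge K]$ such that $\gamma^2\sigma\log\mu'>2\tau-6$. By Lemma~\ref{starlong} we may take
\[
t=e^{\gamma\sigma L^2}-1,\qquad d=\lfloor\gamma^2\sigma L\rfloor.
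\]
Then $t(\lambda/15)^d\to\infty$, so $p\to1$.

Apply the Paley--Zygmund inequality to the Galton--Watson process with offspring $D\wedge K$. It shows that generation $d-1$ of $\cT$ has at least $\frac12\mu'^{\,d-1}$ vertices with probability bounded below. Each of them is independently a hub with probability $\alpha$. Hence, for some $c>0$,
\[
m\pi\ge c\,m\min\{1,\mu'^{\,d-1}\alpha\}\ge c\min\big\{m,\lambda^{2\tau-6-\gamma^2\sigma\log\mu'+o(1)}\big\}\longrightarrow\infty.
\]
Lemma~\ref{relay} gives $\Ps^\T\ge(1-o(1))\alpha$, and \eqref{lower} follows as before.

\subsection{Small truncation threshold}

Here we use a moment of order $1/L$, chosen so that $\lambda^\theta$ just compensates the growth rate $\mu$ of the tree. Let $\T=\rho_1h$ with $\rho_1<\rho_c$. Choose $s>\log\mu$ and $\eps\in(0,1)$ such that
\[
2\eta:=2\tau-6-(1+\eps)s\rho_1>0,\qquad\text{and put}\quad\theta:=s/L.
\]
Thus $\lambda^\theta=e^{-s}<1/\mu$. Write $J_v=y_v/\lambda^2$, and call $v$ \emph{bad} if $J_v>1+\eps$. Constants may now depend on $s$, $\eps$, $\rho_1$ and the law of $X$.

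\begin{lemma}\label{frac}
For small $\lambda$, we have $\nu:=\E\big[J_o^{\theta/2};\,o\text{ bad}\big]\le\lambda^{2+\eta}$. Moreover,
\begin{equation}\label{beta}
\beta_\theta^{\lambda^{-2}}=1+o(1),\qquad \beta_\theta^{\T}\le2\lambda^{-(1+\eps)s\rho_1}.
\end{equation}
\end{lemma}

\begin{proof}
A bad vertex has $b(y_v)\le1+\lambda\sqrt{J_v}\le\sqrt{J_v}$, and any other vertex has $b(y_v)\le e^{(1+\eps)\lambda^2}$. Therefore
\begin{equation}\label{badb}
\E\big[b(y)^\theta;\,o\text{ bad}\big]\le\nu,\qquad 1\le\beta_\theta\le\exp\big((1+\eps)\theta\lambda^2+\nu\big).
\end{equation}
So the bound on $\nu$ implies \eqref{beta}, and the same implication holds for trees cut at any depth. By monotone convergence, it suffices to bound the corresponding quantity $\nu_n$ for the tree cut at depth $n$. We have $\nu_0=0$. Suppose $\nu_n\le\lambda^{2+\eta}$, and let $\beta$ be the value of $\beta_\theta$ at depth $n$.

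Since $(1+\T)^{\theta/2}=O(1)$, \eqref{crude} gives $J_o^{\theta/2}\le CZ_o^\theta$. Fix $\delta\in(0,1)$ with $e^{4\delta}(1+2\delta)\le1+\eps/2$. We split $\nu_{n+1}$ into three parts.
\begin{enumerate}
\item \emph{The root has more than $\delta\lambda^{-2}$ children.} By \eqref{beta}, the contribution is at most
\[
C\,\P(X>\delta\lambda^{-2})\,\beta^\T\le C\lambda^{2\tau-4-(1+\eps)s\rho_1}=C\lambda^{2+2\eta}.
\]
\item \emph{It has at most $\delta\lambda^{-2}$ children, of which at least two are bad.} A union bound over pairs of children and \eqref{badb} bound the contribution by
\[
C\nu_n^2\,\E\big[D^2\beta^D;\,D\le\lambda^{-2}\big]\le C\lambda^{-2}\nu_n^2\le C\lambda^{2+2\eta}.
\]
\item \emph{It has at most $\delta\lambda^{-2}$ children, of which at most one is bad.} Let $y'=y_w$ if $w$ is a bad child, and $y'=0$ if there is none. The values of $y$ at the other children sum to at most $2\delta$, so \eqref{rec} gives
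\[
J_o\le e^{4\delta}\big((1+2\delta)b(y')^2+y'\big)\le(1+\eps/2)(1+Cy').
\]
The root can therefore be bad only if $y'$ exceeds a positive constant. In that case $J_o\le C'y'=C'\lambda^2J_w$. The contribution is at most
\[
\mu\,(C'\lambda^2)^{\theta/2}\nu_n=(\mu e^{-s}+o(1))\nu_n.
\]
\end{enumerate}
As $\mu e^{-s}<1$, the three parts sum to at most $\lambda^{2+\eta}$ for small $\lambda$, uniformly in $n$.
\end{proof}

By \eqref{beta} and \eqref{tail},
\begin{equation}\label{bigD}
\E\big[D\beta_\theta^D;\,D>\lambda^{-2}\big]\le2\lambda^{-(1+\eps)s\rho_1}\,\E[X;\,X>\lambda^{-2}]=O(\lambda^{2\eta}),
\end{equation}
while $\E[D\beta_\theta^D;\,D\le\lambda^{-2}]\le\mu+o(1)$. Hence $r_\theta\le\mu e^{-s}+o(1)$, which is bounded away from $1$. Corollary~\ref{criterion} gives $\Ps^\T=0$ and $\Ps=O(h^{2-\tau})$. This completes the proof of Theorem~\ref{main}(iii).

For Theorem~\ref{exact}, it remains to show that $\sum_{n\ge1}S_n\to0$. Then \eqref{upperexact} holds again, and we conclude as in Section~\ref{moderate}. For $n\ge1$ and $\theta\le1/2$,
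\[
\min\Big\{1,\prod_{j<n}\lambda Q_j\Big\}\le\Big(\lambda^{1/4}+\sum_{j<n}\1_{Q_j>\lambda^{-1/2}}\Big)\prod_{j<n}(\lambda Q_j)^\theta.
\]
Thus $S_n\le\lambda^{1/4}r_\theta^n+nr_\theta^{n-1}r'$, where $r'=\E[DQ^\theta;\,Q>\lambda^{-1/2}]$. If $D\le\lambda^{-2}$ and none of the children entering $Q$ is bad, then $Q\le e^2$. So by \eqref{bigD} and \eqref{badb},
\[
r'\le O(\lambda^{2\eta})+\nu\,\E\big[D^2\beta_\theta^D;\,D\le\lambda^{-2}\big]=O(\lambda^\eta).
\]
Summing over $n\ge1$ finishes the proof.

\section{Local survival}\label{secloc}

\begin{proof}[Proof of Theorem~\ref{local}]
Suppose $\tau\ge3$, so that $\T_{\rm loc}=\rho_ch$. Below this threshold the process dies out. Above it, Sections~\ref{modlarge} and~\ref{largelarge} provide hubs with $m\pi\to\infty$ and $p\to1$, so Lemma~\ref{relay}(ii) applies.

Suppose $2<\tau<3$, and let $\T=\rho\lambda^{-2}L$. If $\rho<\tau-2$, Lemma~\ref{second} gives $y<\infty$ almost surely. Hence $G_o(o)\le Z_o<\infty$, and there is no local survival.

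If $\rho>\tau-2$, use the first construction of Section~\ref{modlarge}, with $\lambda^{-2}L$ in place of $h$ and with $\tau-2<\gamma\sigma<\sigma<\sigma'<\min(\rho,1)$. The estimates \eqref{mpi} are valid for every $\tau\in(2,3)$. They give
\[
m\pi p^2=\lambda^{2(\tau-2-\gamma\sigma)+o(1)}\longrightarrow\infty,
\]
and Lemma~\ref{relay}(ii) applies again.
\end{proof}

\appendix
\section{Three lemmas on the contact process on star graphs}\label{stars}

Consider a star with $k$ leaves, started with only its centre infected. Put $a=\lambda^2k$, and let $T$ be the total time the centre is infected. Write $N$ for the number of infected leaves, $x=\lambda N$, and $\cL$ for the generator. The star is \emph{on} or \emph{off} according as its centre is infected or healthy.

The exponent in the first lemma is due to Huang and Durrett \cite{HD2}, whose proof also uses an exponential supermartingale. We give a version that extends to several stars.

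\begin{lemma}\label{starlong}
For each $\gamma\in(0,1)$, we have $\P(T\ge e^{\gamma a})\to1$ as $\lambda\to0$ and $a\to\infty$.
\end{lemma}

\begin{proof}
It suffices to prove this with $\gamma^3$ in place of $\gamma$. Fix $K\ge2/(1-\gamma)$ and let $q=1/(1+\gamma\lambda)$. Define $V=q^N$ when the star is on, and $V=Kq^N$ when it is off. When it is off,
\begin{equation}\label{off}
\cL V=-xV\big(1-\gamma-1/K\big)\le-\tfrac12(1-\gamma)xV.
\end{equation}
When it is on,
\[
\cL V+V=V\big(K-\gamma qa+\gamma(1+q\lambda)x\big).
\]
Let $\lambda$ be small and $a$ large, depending on $\gamma$ and $K$. For $x\le\gamma a$ the right side is negative. For $x>\gamma a$ it is at most $(K+2x)e^{-\gamma qx}\le e^{-\gamma^2x}$. So when the star is on,
\begin{equation}\label{on}
\cL V\le-V+\kappa,\qquad\kappa:=e^{-\gamma^3a}.
\end{equation}
Stop at extinction, or when the centre has been infected for a total time $t$. Since $V=1$ initially and $V=K$ at extinction, optional stopping gives $K\,\P(T<t)\le1+\kappa t$. Take $t=1/\kappa$, and recall that $K$ is arbitrary.
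\end{proof}

\begin{lemma}\label{cooperate}
For every $\sigma>1$ there is $n$ with the following property. Take $n$ disjoint stars, each with at least $\sigma\lambda^{-2}L$ leaves, and join their centres by the edges of a tree. Start with one centre infected. With probability tending to $1$, this centre is infected for a total time at least $\lambda^{-3}$.
\end{lemma}

\begin{proof}
Choose $\gamma\in(0,1)$ and $\eps>0$ with $\gamma^3\sigma=1+2\eps$, and an integer $n>3/\eps$. Fix $K\ge2/(1-\gamma)$, and put $\delta=\lambda^\eps$ and $c=(1-\gamma)/(12n)$. For each star let
\[
U=V+\delta+c\lambda\delta\,\1_{\rm off},
\]
with $V$ as above. Infection of a centre from another star decreases $U$. Also $\kappa\le\lambda^{1+2\eps}\le c\lambda\delta$. So \eqref{off} and \eqref{on} give
\[
\cL U\le-V+2c\lambda\delta\quad\text{(on)},\qquad
\cL U\le-x\big(\tfrac12(1-\gamma)V+c\lambda\delta\big)\quad\text{(off)}.
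\]
In particular $\cL U/U\le2c\lambda$ in every state.

Call a star \emph{full} if it is on and $V<\delta$, and \emph{empty} if it has no infected vertex. We claim that $\cL U/U\le-2nc\lambda$ for every star that is neither full nor empty, and for every empty star adjacent to a full one. There are four cases.
\begin{itemize}
\item If the star is on and $V\ge\delta$, then $\cL U/U\le-\frac12+2c\lambda$.
\item If it is off, nonempty and $V\ge\delta$, then $x\ge\lambda$ and $U\le3V$. So $\cL U/U\le-(1-\gamma)\lambda/6$.
\item If it is off and $V<\delta$, then $x\ge\eps L$ and $U\le3\delta$. So $\cL U/U\le-\eps Lc\lambda/3$.
\item If it is empty and adjacent to a full star, its centre is infected at rate at least $\lambda$. So $\cL U/U\le-\lambda(K-1)/(K+1)\le-\lambda/3$.
\end{itemize}
Each bound is at most $-2nc\lambda$ for small $\lambda$, which proves the claim.

Let $\Pi$ be the product of $U$ over the stars. Each transition changes just one star, so $\cL\Pi/\Pi=\sum\cL U/U$. Unless all stars are full or all are empty, connectedness provides a star covered by the claim, and then $\cL\Pi\le0$. If all are empty, $\cL\Pi=0$. If all are full, $\cL\Pi\le2nc\lambda(2\delta)^n\le(2\delta)^n$, and in this case the distinguished centre is infected.

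At extinction $\Pi\ge1$, and the initial value of $\Pi$ is at most $2/K$ times its value at extinction. By optional stopping as before, the distinguished centre is infected for a total time less than $\lambda^{-3}$ with probability at most
\[
2/K+\lambda^{-3}(2\delta)^n=2/K+o(1).
\]
Since $n$ does not depend on $K$, we may let $K\to\infty$.
\end{proof}

\begin{lemma}\label{starmean}
Fix $\rho>0$. Uniformly over $a\le\rho$, we have $\E T=f(a)+O(\lambda)$ and $\E T^2=O(1)$.
\end{lemma}

\begin{proof}
As in \cite{CD,HD2}, delete the periods during which the star is off. Then $N$ becomes a Markov chain started from $0$, with lifetime $T$. It increases by one at rate $\lambda(k-N)$ and decreases by one at rate $N$. At rate $1$ it also attempts a downward jump of size $H$, where $\P(H\ge j)=(1+\lambda)^{-j}$, and it is killed if $H\ge N$. The number of unit decreases never exceeds the number of increases, so
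\begin{equation}\label{meanx}
\E\int_0^Tx_s\dd s\le a\,\E T.
\end{equation}

For $x\ge0$ define
\[
W(x)=\int_0^xf(a-z)\dd z,\qquad g(x)=W(x)+W'(x).
\]
Then $g(0)=f(a)$ and $g'(x)=\int_0^1(1-s)e^{(a-x)s}\dd s$. In particular $|g'|,|g''|\le e^\rho$ and $g(x)=O(1+x)$. We have $\int_0^xe^{-z}g(x-z)\dd z=W(x)$, and $f$ satisfies $s(f(s)-f'(s))=f(s)-1$. Therefore
\[
(a-x)g'(x)+\int_0^xe^{-z}g(x-z)\dd z-g(x)=-1.
\]
Apply the generator of the killed chain to $g(\lambda N)$. By Taylor's formula, the unit steps contribute $(a-x)g'(x)+O(\lambda(1+x))$. The jumps contribute
\[
\sum_{j<N}\lambda(1+\lambda)^{-j-1}g(x-\lambda j)-g(x)=\int_0^xe^{-z}g(x-z)\dd z-g(x)+O(\lambda(1+x)),
\]
because $|(1+\lambda)^{-j-1}-e^{-z}|\le C\lambda(1+z)e^{-z/2}$ for $z\in[\lambda j,\lambda(j+1)]$. The total is $-1+O(\lambda(1+x))$. Dynkin's formula and \eqref{meanx} give $|\E T-f(a)|\le C\lambda\,\E T$, which proves the first assertion.

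By additivity, duality and \eqref{lastexit}, the mean lifetime of the chain started from $N$ is at most $(1+\lambda N)\E T$. The Markov property and \eqref{meanx} then give
\[
\E T^2\le2\,\E T\cdot\E\int_0^T(1+x_s)\dd s\le2(1+a)(\E T)^2.\qedhere
\]
\end{proof}

\end{document}
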